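\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{A Short Proof of Exhaustion by Finite Superrigid Sets on Nonorientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Irmak showed that the curve complex of a compact, connected, nonorientable surface of genus $g$ with $n$ boundary components is an increasing union of finite superrigid sets whenever $(g,n)\neq(1,2)$ and $g+n\neq 4$. We give a short proof by induction on the genus. It uses neither a previously known rigid set nor generators for the mapping class group of a nonorientable surface.
\end{abstract}

{\small Key words: Curve complex, superinjective map, one-sided curve, rigidity}

\section{Introduction}

Write $N=N_{g,n}$ for the connected sum of $g\geq 1$ projective planes with $n$ open disks removed, and $Mod_N$ for its group of homeomorphisms up to isotopy. A simple closed curve is \emph{nontrivial} unless it is boundary parallel or bounds a disk or a M\"obius band. Isotopy classes of nontrivial simple closed curves will be called \emph{curves}. They are the vertices of the curve complex $\C(N)$, whose simplices are the sets of curves that can be drawn disjointly. We identify a set of curves with the subcomplex that it spans.

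Let $i$ denote geometric intersection number, so that $i(x,x)$ is $1$ for a 1-sided curve and $0$ for a 2-sided curve. For a set of curves $A$, a map $\lambda:A\to\C(N)$ is \emph{superinjective} if
\[
i(x,y)=0 \iff i(\lambda(x),\lambda(y))=0 \qquad\text{for all } x,y\in A.
\]
As in \cite[Section 2]{Ir3}, the case $x=y$ is included, so $\lambda$ preserves the number of sides of a curve. The set $A$ is \emph{superrigid} if each such map is induced by a homeomorphism of $N$. Our aim is a simple proof of the main theorem of \cite{Ir3}.

\begin{theorem}[Irmak]\label{main}
Suppose that $(g,n)\neq(1,2)$ and $g+n\neq4$. Then $\C(N)$ is the union of a sequence $\Z_1\subset\Z_2\subset\cdots$ of finite superrigid sets. When $g+n\geq5$, one can arrange that the pointwise stabilizer of every $\Z_k$ in $Mod_N$ is trivial.
\end{theorem}

For orientable surfaces, Ivanov \cite{Iv}, Korkmaz \cite{K} and Luo \cite{L} showed that, with a few exceptions, automorphisms of the curve complex come from homeomorphisms. Superinjective maps were introduced by Irmak \cite{Ir1}. Aramayona and Leininger studied \emph{rigid} sets, which are defined using locally injective maps in place of superinjective ones. They found finite rigid sets in \cite{AL1} and exhaustions by such sets in \cite{AL2}.

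For nonorientable surfaces, automorphisms were classified by Atalan and Korkmaz \cite{AK} and superinjective maps by Irmak \cite{Ir2}. Finite rigid sets are due to Ilbira and Korkmaz \cite{IlK}. The proof of Theorem \ref{main} in \cite{Ir3} adds five explicit families of curves to the Ilbira--Korkmaz set. It then examines the generators of $Mod_N$ one at a time, separately in even and odd genus. Irmak used the same scheme to obtain exhaustions by rigid sets in \cite{Ir4}, a stronger property that we do not consider here, and Szepietowski \cite{Sz} treated $N_{1,3}$. For closed surfaces of genus at least six, Hern\'andez Hern\'andez and Hidber \cite{HH} recently obtained an exhaustion by rigid expansions, again by computing with generators.

We work instead with the set $B(a)$ of all curves that meet a 1-sided curve $a$ at most once. Cutting along $a$ reduces the problem for $B(a)$ to the theorem in lower genus. If $i(a,b)\leq1$, a triangulation shows that $B(a)$ and $B(b)$ overlap enough to be glued. The induction step is the same for all $g\geq 1$ and $n$ with $g+n\geq5$. The induction starts at the sphere, which we treat directly.

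Several ideas come from earlier work. Induction by cutting along 1-sided curves is used in \cite{AK,IlK,SS}, and connectivity statements like Lemma \ref{connected} appear in \cite{AK,SS}. We prove that lemma by surgery in the manner of Lickorish \cite{Li}. Lemma \ref{enlarge} and the half twist argument of Lemma \ref{sphere} are adapted from \cite[Sections 3 and 4]{AL2}. For five punctures, Lemma \ref{polygon} is the pentagon lemma of \cite{K,L}, and its first step is related to the bounds on chains in \cite{KK}. None of these results is assumed. We use only Scharlemann's descriptions \cite{Sch} of the smallest curve complexes, stated in Sections 2 and 4, and textbook surface topology \cite{Ep,FM}.

\section{Small genus cases}

From now on we replace boundary components by punctures, which changes neither $\C(N)$ nor $Mod_N$. The complement of $g$ pairwise disjoint 1-sided curves is a sphere with $g+n$ punctures. Hence:
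\begin{itemize}
\item[$(*)$] Any two ordered $g$-tuples of pairwise disjoint 1-sided curves differ by a homeomorphism of $N$.
\end{itemize}
The following descriptions are in \cite{Sch}.
\begin{itemize}
\item Each of $N_{1,0}$ and $N_{1,1}$ has exactly one curve.
\item $N_{1,2}$ has exactly two curves. They are 1-sided and meet once.
\item $N_{2,0}$ has exactly three curves: a 2-sided one and two disjoint 1-sided ones.
\item $N_{2,1}$ has exactly one 2-sided curve $c$. Its 1-sided curves can be listed as $b_j$, $j\in\mathbb{Z}$, with $i(b_j,b_k)=0$ exactly when $|j-k|=1$.
\end{itemize}

Thus $\C(N)$ is itself a finite superrigid set for $N_{1,0}$ and $N_{1,1}$, and by $(*)$ also for $N_{2,0}$.

For $N_{2,1}$, put $\Z_k=\{c\}\cup\{b_j:|j|\leq k+1\}$ and let $\lambda$ be superinjective on $\Z_k$. By $(*)$ we may assume that $\lambda$ fixes $b_0$ and $b_1$, and it must fix $c$. If $b_j,b_{j+2}\in\Z_k$, then $\Z_k$ contains $b_{j-1}$ or $b_{j+3}$, which is disjoint from just one of them. So $\lambda(b_j)\neq\lambda(b_{j+2})$. The path $(\lambda(b_j))$ therefore never backtracks, and $\lambda$ is the identity.

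This leaves the cases $g+n\geq5$ and $(g,n)=(3,0)$.

\section{The exhaustion when $g+n\geq5$}

In this section $m=g+n\geq5$. We also allow $g=0$. In that case $N$ is a sphere with $m$ punctures, and $Mod_N$ includes the orientation reversing classes. Curves and arcs are put in minimal position by taking geodesics in a complete hyperbolic metric of finite area.

Call a set of curves \emph{exhaustible} if each of its finite subsets lies in a finite superrigid subset of $\C(N)$. Two sets \emph{overlap} if their intersection contains a finite set with trivial pointwise stabilizer. A curve $x$ is \emph{determined} by a set $F$ if no other curve has the same number of sides as $x$ and has intersection number zero with exactly the same members of $F$. For example, a separating curve is determined by any set of curves in its complement that fills both of its sides.

\begin{lemma}\label{enlarge}
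(i) A superrigid set remains superrigid when curves determined by it are added. Hence an exhaustible set remains exhaustible when all curves determined by its finite subsets are added.

(ii) Suppose that any two members of a family of exhaustible sets are joined by a finite chain of members, each overlapping the next. Then the union of the family is exhaustible.
\end{lemma}

\begin{proof}
(i) If a superinjective map $\lambda$ agrees with a homeomorphism $h$ on a set that determines $x$, then $h^{-1}\lambda(x)=x$.

(ii) A finite subset of the union is covered by a finite chain, so it suffices to treat two overlapping sets $U$ and $V$. Let $L\subset U\cap V$ be finite with trivial pointwise stabilizer, and let $A\subset U\cup V$ be finite. Choose finite superrigid sets $Z\supset(A\cap U)\cup L$ and $Z'\supset(A\cap V)\cup L$. A superinjective map on $Z\cup Z'$ is induced by one mapping class on $Z$ and by one on $Z'$. These agree on $L$, so they are equal. Thus $Z\cup Z'$ is superrigid.
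\end{proof}

We begin with the sphere. An \emph{arc} will be a simple arc joining two different punctures, with its ends included. We identify it with the curve bounding its regular neighborhood. Two different arcs are disjoint exactly when their curves are. A \emph{polygon} consists of arcs $e_1,\dots,e_m$, with $e_j$ joining punctures $p_j$ and $p_{j+1}$, whose union is a circle through all the punctures. Indices are read modulo $m$.

\begin{lemma}\label{polygon}
If $g=0$, then every polygon is superrigid.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m$ be geodesics such that $i(x_j,x_k)\neq0$ exactly when $k=j\pm1$. Any two ordered polygons differ by a homeomorphism, so it suffices to show that the $x_j$ form a polygon.

\emph{Step 1: each $x_j$ is the curve of an arc.}
For $3\leq j\leq m-1$, let $D_j$ be the component of the complement of $x_3\cup\dots\cup x_j$ that contains $x_1$. This union is connected, so $D_j$ is an open disk with punctures. The disk $D_3$ has at most $m-2$ punctures. For $j\leq m-2$, the disk $D_j$ contains the connected set $x_{j+2}\cup\dots\cup x_m\cup x_1$. If the smaller disk $D_{j+1}$ had the same punctures as $D_j$, we could isotope $x_{j+2}$ into $D_{j+1}$, and hence off $x_{j+1}$. So a puncture is lost at each stage, and $D_{m-1}$ has at most two punctures. Thus $x_1$ is the curve of an arc. By symmetry every $x_j$ is the curve of a geodesic arc $e_j$.

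\emph{Step 2: consecutive arcs have exactly one common end.}
No three of the arcs meet pairwise, and there are $2m$ ends in all. So every puncture is an end of exactly two arcs, and these are consecutive. Put $K=e_4\cup\dots\cup e_{m-1}$. The component $D$ of its complement containing $e_1\cup e_2$ is an open disk with punctures.

Suppose that $e_1$ and $e_2$ share both ends. Then so do $e_3$ and $e_4$, and so do $e_m$ and $e_{m-1}$. Hence $D$ has only two punctures. A twice punctured disk contains only one arc up to isotopy, so $x_1=x_2$, a contradiction. By symmetry no two arcs share both ends. We can therefore label the punctures so that $e_j$ joins $p_j$ to $p_{j+1}$. The punctures of $D$ are then $p_1,p_2,p_3$.

\emph{Step 3: consecutive arcs do not cross.}
Let $u$ be the segment of $e_3$ from $p_3$ to its first point on $K$, and $v$ the segment of $e_m$ from $p_1$ to its first point on $K$. They are disjoint, so $D\setminus(u\cup v)$ is an open disk. Draw a simple path through this disk from $p_1$ via $p_2$ to $p_3$. Its first half and $e_1$ both lie in the twice punctured disk $D\setminus u$, so they are isotopic. Likewise its second half is isotopic to $e_2$ in $D\setminus v$. Hence the geodesics $e_1$ and $e_2$ meet only at $p_2$. By symmetry the $e_j$ form a polygon.
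\end{proof}

\begin{lemma}\label{sphere}
If $g=0$, then $\C(N)$ is exhaustible.
\end{lemma}

\begin{proof}
Let $X=\{e_1,\dots,e_m\}$ be a polygon along the equator. By the Alexander method, its pointwise stabilizer is generated by the reflection $\rho$ in the equator. Let $d_j^+$ and $d_j^-$ be the arcs from $p_{j-1}$ to $p_{j+1}$ in the two hemispheres, and let $Y$ consist of $X$ and all the $d_j^{\pm}$. Write $\sigma_j$ for the half twist about $e_j$. The two polygons $\sigma_j^{\pm1}(X)$ are obtained from $X$ by replacing $e_{j-1},e_{j+1}$ with $d_j^{s},d_{j+1}^{-s}$, for $s=\pm$. In particular they lie in $Y$.

We claim that $Y$ is superrigid. Let $\lambda$ be superinjective on $Y$. By Lemma \ref{polygon} we may assume that it fixes $X$ pointwise. The same lemma, applied to the polygons $\sigma_1^{\pm1}(X)$ and $\sigma_2^{\pm1}(X)$, shows that $\lambda(d_2^s)$ is an arc meeting each of $e_1,e_2$ in a single point, a common end. This arc also misses $K=e_4\cup\dots\cup e_{m-1}$. So it joins $p_1$ to $p_3$ through the annulus complementary to $K\cup e_1\cup e_2$. The only such arcs are $d_2^{\pm}$.

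By symmetry, $\lambda(d_j^s)=d_j^{\,\epsilon(j,s)s}$ for some signs $\epsilon(j,s)$. The arcs $d_j^s$ and $d_{j+1}^t$ intersect exactly when $s=t$. Hence $\epsilon(j,s)=\epsilon(j+1,t)$ for all $j,s,t$. So $\epsilon$ is constant, and $\lambda$ is induced by the identity or by $\rho$. This proves the claim.

For $\sigma=\sigma_j^{\pm1}$, the set $Y\cap\sigma(Y)$ contains $X\cup\sigma(X)$. This has trivial pointwise stabilizer, because $\rho$ exchanges $d_j^+$ and $d_j^-$. The $\sigma_j$ generate the orientation preserving subgroup of $Mod_N$ \cite[Corollary 4.15]{FM}. By Lemma \ref{enlarge}(ii), the union of the translates of $Y$ under this subgroup is exhaustible. This union is the set of all arcs. Any other curve has at least three punctures on each side, and is determined by finitely many arcs filling the two sides. Now apply Lemma \ref{enlarge}(i).
\end{proof}

Now let $g\geq1$, and let $a$ be a 1-sided curve. The surface $N_a=N\setminus a$ has one new puncture, which we call $p$. Following \cite{AK}, we say that $a$ is \emph{essential} if $N_a\cong N_{g-1,n+1}$, that is, if $g=1$ or $N_a$ is nonorientable. A \emph{loop} is a simple arc in $N_a$ with both ends at $p$ that does not cut off an unpunctured disk. We use three elementary facts.
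\begin{itemize}
\item[(a)] $\C(N_a)$ is the set of curves $x$ of $N$ with $i(x,a)=0$, and their intersection numbers are the same in both surfaces.
\item[(b)] Every mapping class of $N_a$ fixing $p$ comes from a homeomorphism of $N$ preserving $a$. Such a homeomorphism is isotopic to the identity if its restriction to $N_a$ is, since the mapping class group of a M\"obius band relative to its boundary is trivial \cite{Ep}.
\item[(c)] Closing up a loop across a M\"obius neighborhood of $a$ gives a curve $x\neq a$ with $i(x,a)=1$. Every such curve arises in this way, and its loop is recovered up to isotopy by deleting from the geodesic $x$ its point on $a$. Disjoint loops give curves that meet at most once, since two arcs across a M\"obius band with four given distinct ends can be drawn with at most one crossing.
\end{itemize}
Put
\[
B(a)=\{x\in\C(N): i(x,a)\leq1\}.
\]

\begin{lemma}\label{once}
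Every curve $x\neq a$ with $i(x,a)=1$ is determined by a finite subset of $\{a\}\cup\C(N_a)$.
\end{lemma}

\begin{proof}
A regular neighborhood $M$ of $a\cup x$ is a copy of $N_{1,2}$ if $x$ is 1-sided, and of $N_{2,1}$ if $x$ is 2-sided. By Section 2, $x$ is the only curve of $M$ other than $a$ with its number of sides. The curves of $N_a$ fill $N_a$, so one of them, say $u$, meets $x$.

Let $F$ consist of $a$, $u$, the nontrivial components of $\partial M$, and the cores of those components of $N\setminus M$ that are M\"obius bands. Suppose that $z$ has the same number of sides as $x$ and meets the same members of $F$. Then $z$ can be isotoped off $\partial M$. It is a curve of $M$ because it meets $a$, and it differs from $a$ because it meets $u$. So $z=x$.
\end{proof}

\begin{lemma}\label{step}
If $\C(N_{g-1,n+1})$ is exhaustible and $a$ is essential, then $B(a)$ is exhaustible in $\C(N)$.
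\end{lemma}

\begin{proof}
We first choose some curves that will distinguish $p$ from the other punctures of $N_a$. Extend $a$ to pairwise disjoint 1-sided curves $a=a_1,\dots,a_g$. On the complementary sphere take a polygon with $p_1=p$. Let $x$, $y$, $x'$, $y'$ bound regular neighborhoods of $e_2$, $e_4\cup\dots\cup e_{m-1}$, $e_m$, $e_1$, respectively.

The curves $x$ and $y$ cut $N_a$ into three pieces. The middle piece $Q$ is an annulus whose only puncture is $p$. The outer piece bounded by $x$ misses $x'$, and the outer piece bounded by $y$ misses $y'$. Let $a'$ be the 1-sided curve other than $a$ in $Q\cup a\cong N_{1,2}$. Its loop has at least two of the $p_j$ on each side, so it does not fit in a twice punctured disk. Hence $a'$ meets both $x'$ and $y'$.

Let $A\subset B(a)$ be finite. We may assume that it contains all the curves just named. By hypothesis and Lemma \ref{once}, there is a finite superrigid set $Z$ of the surface $N_a$ such that $Z\supset A\cap\C(N_a)$ and $Z\cup\{a\}$ determines every curve of $A$ outside $Z\cup\{a\}$. We show that $Z\cup A$ is superrigid in $\C(N)$.

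Let $\lambda$ be superinjective on $Z\cup A$. By $(*)$ we may assume that $\lambda(a)=a$. By (a), $\lambda$ restricts to a superinjective map $Z\to\C(N_a)$. This is induced by a homeomorphism $h$ of $N_a$.

The 1-sided curve $\lambda(a')$ lies in one of the three pieces into which $h(x)$ and $h(y)$ cut $N$. It meets both $h(x')$ and $h(y')$, so it lies in the middle piece. If $h(p)\neq p$, that piece would be the orientable surface $h(Q)$, which is impossible. So $h(p)=p$. By (b), a homeomorphism of $N$ agrees with $\lambda$ on $Z\cup\{a\}$. It also agrees with $\lambda$ on the remaining curves of $A$, since they are determined by this set.
\end{proof}

\begin{lemma}\label{overlap}
If $a$ and $b$ are 1-sided curves, possibly equal, with $i(a,b)\leq1$, then $B(a)$ and $B(b)$ overlap.
\end{lemma}

\begin{proof}
There is a maximal family $T$ of disjoint, pairwise nonisotopic loops in $N_a$ whose curves all lie in $B(b)$. If $b=a$, any maximal family will do. If $b\neq a$ and $i(a,b)=1$, take one containing the loop of $b$ and use (c). If $i(a,b)=0$, start with a loop bounding a M\"obius band with core $b$, and a loop inside this band crossing $b$ once. The second loop cuts the band into a triangle, so all further loops lie outside the band and miss $b$.

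Thus $a$ and the curves of $T$ form a finite subset of $B(a)\cap B(b)$. Let $f$ fix this set pointwise. Represent $f$ by a homeomorphism preserving $a$ and restrict it to $N_a$. By (c) we may isotope the restriction to preserve each loop of $T$.

By maximality, $T$ cuts $N_a$ into ideal triangles and once punctured monogons. Each region has area $\pi$, so there are $2(m-2)\geq6$ of them. As $N_a$ is connected, some region $\Delta$ borders two other regions, say along loops $\gamma$ and $\gamma'$. Then $\Delta$ is a triangle whose sides are three different loops, and it is the only region bordering both $\gamma$ and $\gamma'$. So $f$ preserves $\Delta$ and each of its sides, and therefore the direction of each side.

Whenever $f$ preserves a region and each of its directed sides, it does the same for the adjacent regions. So it does this for all regions, and the Alexander trick shows that it is isotopic to the identity on $N_a$. By (b), $f$ is trivial.
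\end{proof}

\begin{lemma}\label{connected}
Any two essential 1-sided curves $a$ and $b$ are joined by a finite sequence of essential 1-sided curves in which consecutive terms meet at most once.
\end{lemma}

\begin{proof}
We induct on $k=i(a,b)$, and may assume that $k\geq2$. The points of $a\cap b$ cut $b$ into segments $\beta_1,\dots,\beta_k$. Each $\beta_j$ can be closed up along $a$ in two ways. The two resulting simple closed curves add up to $a$ modulo $2$, so exactly one of them is 1-sided. Call it $c_j$. It shares one segment with $a$. It shares one segment with $b$, and crosses $b$ in at most $k-2$ other points. A shared segment can be perturbed to at most one crossing, so
\[
i(c_j,a)\leq1 \qquad\text{and}\qquad i(c_j,b)\leq k-1 .
\]

It remains to see that some $c_j$ is essential. This is automatic if $g=1$. For $g\geq2$, fill in the punctures and work in homology modulo $2$. Let $w$ be the class such that $w\cdot z=z\cdot z$ for all $z$. A 1-sided curve has orientable complement exactly when it represents $w$. Suppose that every $c_j$ does. The cycle $b+c_1+\dots+c_k$ is supported on $a$, so $[b]=kw+\epsilon[a]$ for some $\epsilon\in\mathbb{Z}_2$. Intersecting with $[a]$ gives $k=k+\epsilon$ modulo $2$. Hence $[b]=kw$, which is $0$ or $w$. This is impossible, since $b$ is 1-sided and essential.
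\end{proof}

\begin{theorem}\label{large}
If $g+n\geq5$, then $\C(N)$ is an increasing union of finite superrigid sets with trivial pointwise stabilizers.
\end{theorem}

\begin{proof}
We show that $\C(N)$ is exhaustible by induction on $g$, with $m=g+n$ fixed. Lemma \ref{sphere} is the case $g=0$. For $g\geq1$, let $U$ be the union of the sets $B(a)$ over all essential 1-sided curves $a$. It is exhaustible by Lemmas \ref{step}, \ref{overlap}, \ref{connected} and \ref{enlarge}(ii).

The set $U$ contains every nonseparating curve. Indeed, by the classification of surfaces, a homeomorphism takes such a curve to one that passes once through each of the first $k$ crosscaps, for some $1\leq k\leq g$, and the core of the first crosscap is essential. The set $U$ also contains every curve that bounds a disk with punctures, since the other side of such a curve contains $g$ disjoint 1-sided curves.

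Any remaining curve separates $N$ into two surfaces of positive genus and negative Euler characteristic. Each of these is filled by finitely many nonseparating curves, so the curve is determined by a finite subset of $U$. By Lemma \ref{enlarge}(i), $\C(N)$ is exhaustible.

Finally, list the curves as $v_1,v_2,\dots$. Let $\Z_0$ be a finite set with trivial pointwise stabilizer, given by Lemma \ref{overlap} (or, for $g=0$, by the proof of Lemma \ref{sphere}). For $k\geq1$, choose a finite superrigid set $\Z_k$ containing $\Z_{k-1}\cup\{v_k\}$.
\end{proof}

\section{The exhaustion when $(g,n)=(3,0)$}

View $N$ as the torus $\mathbb{R}^2/\mathbb{Z}^2$ with the origin blown up to a 1-sided curve $l$. For $s\in\mathbb{Q}\cup\{\infty\}$, the closed line of slope $s$ through the origin gives a 1-sided curve $a_s$, and a parallel line missing the origin gives a 2-sided curve $c_s$. In these terms, the description of $\C(N)$ in \cite{Sch} (see also \cite[Section 2]{Ir4}) is as follows. The vertices are $l$, the $a_s$ and the $c_s$. The edges are the pairs $\{l,c_s\}$, the pairs $\{c_s,a_s\}$, and the pairs $\{a_s,a_t\}$ with $s$ and $t$ adjacent in the Farey tessellation.

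\begin{theorem}\label{three}
If $(g,n)=(3,0)$, then $\C(N)$ is an increasing union of finite superrigid sets.
\end{theorem}

\begin{proof}
For a Farey triangle $rst$, the set $\{a_r,a_s,a_t\}$ is superrigid by $(*)$. Each $c_s$ is determined by $\{a_s\}$, and $l$ is determined by $\{c_r,c_s\}$. If $r'st$ is the other triangle on the edge $st$, then $a_{r'}$ is determined by $\{a_s,a_t,c_r\}$. Every Farey triangle is reached from $rst$ by crossing finitely many edges. So the curves can be listed, starting with $a_r,a_s,a_t$, in such a way that each later curve is determined by its predecessors. Let $\Z_k$ consist of the first $k+2$ curves. It is superrigid by Lemma \ref{enlarge}(i), whose proof applies to any surface.
\end{proof}

Section 2 and Theorems \ref{large} and \ref{three} together prove Theorem \ref{main}.

\end{document}
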